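# A SUPERSYMMETRIC TRACKER WITHOUT PLANCKIAN FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric QCD with $N_f<N_c$ flavors provides a well-known quintessence tracker. Its equation of state exceeds $-1/2$ in the matter era, and its fields end up at the Planck scale with masses of order $H$. We remove all three features by adding one singlet per flavor and letting the phases of the singlets wind in space. The new tracker has
$$w=-1+\frac{2(N_c-N_f)}{3(2N_c-N_f)}$$
in the radiation, matter and dark energy eras. Its fields lie below the Planck scale by a factor $H/\kappa$, where $\kappa$ is the physical wave number of the winding, and its radial masses are set by $\kappa$. We prove that it attracts all initial amplitudes and velocities. For isotropic winding we also prove that no linear perturbation, including those of the metric, grows on a time scale parametrically shorter than the Hubble time. The winding is an initial condition, and the problem of supersymmetry breaking is eased but not solved.

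## 1. Introduction

### 1.1 The Universe with quintessence

Fits of a constant equation of state to current cosmological data place $w$ within a few per cent of $-1$, although the same data show some preference for time variation [1]. A particle physics model of dynamical dark energy must reach such values without being spoiled by its couplings to the rest of the world.

Following Binétruy [2], Masiero, Pietroni and Rosati [3,4] studied supersymmetric QCD (SQCD) with $r\equiv N_f/N_c<1$. While the scalar energy is subdominant, the squark fields approach a tracker with
$$w_Q=\frac{1+r}{2}\,w_B-\frac{1-r}{2},\tag{1}$$
where $w_B$ refers to the background. This solution has three difficulties. First, $w_Q>-1/2$ in the matter era. Second, the fields are Planckian today, so supergravity corrections are not small. Third, their masses are of order $H_0$. They therefore mediate long-range forces [5] and are destabilized by soft masses above $H_0$ [6]. To avoid the forces, Refs. [3,4] postulate that all couplings to ordinary matter have a common minimum near the present field values.

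### 1.2 The alternatives

Brax and Martin [7] found that the potential $Q^{-\alpha}$ has $\alpha>2$ throughout the class of gauge theories they examined. Supergravity factors can lower $w$ [7,8], but they act through Planckian field values. Bound Dark Energy [9] obtains $\alpha=2/3$ by continuing the SQCD superpotential to $N_f>N_c$ and taking the meson field to be canonical. In all of these models the field is homogeneous and light.

A heavy field can instead follow the moving minimum of an effective potential. This happens for mass-varying neutrinos [10] and for a spinning complex field [11]. Both suffer from short-wavelength instabilities when the pressure is negative [12,13].

A solid can combine negative pressure with stability [14,15]. Wound phases of fixed radius give $w=-1/3$ [16]. Esposito, Krichevsky and Nicolis [17] built a flat-space solid from three complex scalars with linear phases and a quartic potential, and we borrow this kind of configuration. Beltrán Almeida et al. [18] coupled a rolling field to three spatially linear fields, so that gradient energy enters its effective potential. For their exponential couplings this gives an early dark energy phase, and they report instabilities.

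Here we put winding phases on a runaway potential generated by SQCD. The result is a tracker with
$$w=-1+\frac23\,\frac{1-r}{2-r},\tag{2}$$
independently of $w_B$. For $N_f=N_c-1$ this gives $1+w=2/[3(N_c+1)]$. We know of no earlier calculable supersymmetric gauge theory with a stable tracker that has $w$ arbitrarily near $-1$, fields far below the Planck scale and radial masses far above $H$.

## 2. Supersymmetry and winding quintessence

We use a flat Friedmann metric, the reduced Planck mass $M_P$ and the deceleration parameter $q=(1+3w_{tot})/2$. The scalar Lagrangian is $-\sum_i|\partial S_i|^2-V$.

### 2.1 Scalar field cosmology

Homogeneous fields cannot avoid Planckian values by a choice of initial conditions. Let $V\ge0$ be homogeneous of degree $-\alpha<0$, and put $I=\sum|S_i|^2$. The field equations give
$$\ddot I+3H\dot I=2\sum|\dot S_i|^2+\alpha V .$$
Suppose $\Omega_Q\ge\Omega$ during one e-fold, with $|w_{tot}|\le1$. In the variable $x=\ln a$,
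$$I_{xx}+(2-q)I_x\ge A\equiv3\min(\alpha,2)\,\Omega M_P^2,\qquad 0\le 2-q\le3 .$$
Put $x=0$ at the middle of the e-fold. If $I_x(0)\ge0$, then $I_x\ge A(1-e^{-3x})/3$ for $x>0$. If $I_x(0)<0$, then $-I_x\ge A|x|$ for $x<0$. Integrating over half an e-fold gives, in either case,
$$\max\sum|S_i|^2\ \ge\ \tfrac15\min(\alpha,2)\,\Omega M_P^2 .\tag{3}$$

Spatial gradients evade this bound. A phase $e^{i\mathbf k\cdot\mathbf x}$ contributes $k^2|S|^2/a^2$ to the energy, which opposes the runaway.

### 2.2 Susy QCD with singlets

Take $SU(N_c)$ SQCD with $N\equiv N_f<N_c$ flavors, add one singlet $S_i$ per flavor, and set
$$W_{tree}=\lambda\sum_{i=1}^{N}S_i\,\overline Q_i\cdot Q_i .$$
The theory is renormalizable and has no mass parameter apart from the dynamical scale $\Lambda$.

For large $S_i$ all quarks are heavy. The remaining pure gauge theory has scale $\Lambda_L$, and gaugino condensation gives the exact superpotential [19]
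$$W=N_c\Lambda_L^3,\qquad \Lambda_L^{3N_c}=\Lambda^{3N_c-N}\prod_i\lambda S_i .$$
This result and the associated runaway are known from work on supersymmetry breaking [20]. Define $\gamma=1-r$ and $M^{2+\gamma}=\lambda^r\Lambda^{2+\gamma}$. With a canonical Kähler potential,
$$V=|\Lambda_L|^6\sum_j\frac1{|S_j|^2}=M^{4+2\gamma}\prod_i|S_i|^{2/N_c}\sum_j\frac1{|S_j|^{2}} .\tag{4}$$
The potential is the same on all $N_c$ branches of $W$. It has degree $-2\gamma$, with $0<\gamma<1$.

Equation (4) applies when all frequencies are far below $\Lambda_L$ and $\Lambda_L\ll\lambda|S_i|$. The anomalous dimension of $S_i$, of order $N_c\lambda^2/8\pi^2$, must also be much smaller than $\gamma$. We check these conditions in Section 2.6. The theorems below concern the classical field theory defined by (4).

Give $S_i$ a comoving wave vector $\mathbf k_i=k\,\omega_i\mathbf e_i$, where $\omega_i>0$ and $|\mathbf e_i|=1$. Angle brackets denote averages over $i$, and we normalize $\langle\omega^2\rangle=1$. Define
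$$\kappa=\frac ka,\qquad \epsilon=\frac H\kappa,\qquad p=\frac1{1+\gamma},\qquad s=\left(\frac{\gamma M^{4+2\gamma}}{\kappa^2}\right)^{p/2}\propto a^{p}.\tag{5}$$
We use the coordinates $\mathbf y=k\mathbf x$ and $d\tau=\kappa\,dt$, with a prime for $d/d\tau$. Then $a'/a=\epsilon$ and $\epsilon'=-q\epsilon^2$.

Write $S_i=s\psi_i$ and $u_i=|\psi_i|$, and let $g=(\prod u_i)^{1/N}$. The potential becomes
$$V=N\kappa^2s^2\,\frac{v}{\gamma},\qquad v(u)=g^{2r}\langle u^{-2}\rangle ,$$
and the exact field equations are
$$\psi_i''+2h\psi_i'+\mu\psi_i-\nabla^2\psi_i+\frac{g^{2r}}{\gamma}\,\frac{r\langle u^{-2}\rangle-u_i^{-2}}{u_i^2}\,\psi_i=0,\tag{6}$$
with
$$h=(1+p)\epsilon,\qquad \mu=p(p+2-q)\epsilon^2 .$$

### 2.3 The winding tracker

We look for solutions of the form
$$\psi_i=u_i(\tau)\,\exp\!\big[i\theta_i(\tau)+i\omega_i\mathbf e_i\cdot\mathbf y\big].\tag{7}$$
Their stress tensor is homogeneous. Equation (6) reduces to
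$$u_i''-u_i\theta_i'^2+2hu_i'+\mu u_i+\frac N2\,\partial_iU=0,\qquad (u_i^2\theta_i')'=-2h\,u_i^2\theta_i',\tag{8}$$
where
$$U(u)=\langle\omega^2u^2\rangle+v/\gamma-U_0 .$$
The constant $U_0$ is chosen so that $\min U=0$.

The inequality of the means gives $v\ge g^{-2\gamma}\ge1-2\gamma\langle\ln u\rangle$. Hence $U\to\infty$ whenever some $u_i$ tends to $0$ or $\infty$. In the variables $\ln u_i$, the function $v$ is convex and $\langle\omega^2u^2\rangle$ is strictly convex. So $U$ has exactly one critical point $u^*$, which is its minimum.

Bounding $v$ by its tangent plane at $u^*$ in these variables, and using $\ln x\le x-1$, gives
$$U\ \ge\ \Big\langle\omega^2\big(u^2-u^{*2}-2u^{*2}\ln(u/u^*)\big)\Big\rangle\ \ge\ \langle\omega^2(u-u^*)^2\rangle .\tag{9}$$
In particular, the minimum is nondegenerate.

Stationarity under an overall rescaling of $u$ gives $\langle\omega^2u^{*2}\rangle=v(u^*)$. The gradient energy therefore equals $\gamma V$. Gradient energy has mean pressure $-1/3$ of its density, so at the minimum
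$$\rho_*=N\kappa^2s^2\,v(u^*)\Big(1+\frac1\gamma\Big)\propto a^{-2\gamma p},\qquad w=-\frac{1+\gamma/3}{1+\gamma}.\tag{10}$$
This is Eq. (2). It does not depend on the wave vectors.

To measure the distance from this state, define
$$\mathcal E=K+U,\qquad K=\langle u'^2+u^2\theta'^2\rangle .$$
For $\mathcal E\le1$, the true density and equation of state are
$$\rho_Q=\rho_*\,[1+O(\mathcal E+\epsilon^2)],\qquad w_Q=w+O(\sqrt{\mathcal E}+\epsilon^2).$$

**Theorem 1 (global attraction).** *Fix $N_c>N$, the $\omega_i$ and $0<\delta<1/2$. There are constants $\epsilon_0>0$ and $C$ with the following property. Take any expansion history with $H>0$, $|q|\le2$ and $\epsilon\le\epsilon_1\le\epsilon_0$ on some interval. Every solution of (8), with arbitrary initial $u_i>0$, $u_i'$ and $\theta_i'$, exists on the whole interval and obeys*
$$\mathcal E(a)\le C\left[\mathcal E(a_{in})\Big(\frac{a_{in}}a\Big)^{2(1+p)(1-\delta)}+\epsilon_1^2\right].\tag{11}$$

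Since $\kappa^2s^2\propto a^{2p-2}$, the memory of the initial data redshifts as $a^{-4+O(\delta)}$, like radiation.

*Proof.* Equation (8) gives
$$\mathcal E'=-4hK-2\mu\langle uu'\rangle .$$
By (9), the last term is $O(\epsilon^2)(\mathcal E+\sqrt{\mathcal E})$. So $\mathcal E$ stays finite, $u$ stays away from $0$ and $\infty$, and the solution exists on the whole interval.

We add a virial term to the energy, as is standard for damped oscillators. Let $\varphi(u)$ be a vector field that satisfies, on the set $U\le\mathcal E$,
$$(\partial_j\varphi_i)\le\mathbf 1\ \text{ as a quadratic form},\qquad \varphi_i\le u_i,\qquad \langle\varphi^2\rangle\le C\mathcal E .$$
Put
$$L=\mathcal E+2h\langle\varphi u'\rangle,\qquad D=\tfrac12\sum_i\varphi_i\,\partial_iU .$$
Then $|L-\mathcal E|\le C\epsilon\,\mathcal E$. Equation (8) gives
$$\langle\varphi u'\rangle'\le K-D-2h\langle\varphi u'\rangle-\mu\langle\varphi u\rangle ,$$
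and therefore
$$L'\le-2h(K+D)+C\epsilon^2(\mathcal E+\sqrt{\mathcal E}).\tag{12}$$
We choose $\varphi$ differently in three energy ranges.

*Low energy.* Take $\varphi=u-u^*$. Nondegeneracy gives $D=U+O(U^{3/2})$. Hence there is $e_1>0$ such that $K+D\ge(1-\delta/2)\mathcal E$ for $\mathcal E\le e_1$.

*High energy.* Take $\varphi_i=u_i-1$, and write $m_j=\langle u^{-j}\rangle$ and $Y=\sqrt{m_2}$. Direct differentiation gives
$$D=\langle\omega^2u(u-1)\rangle-v+\frac{g^{2r}}\gamma\,(m_3-r\,m_1m_2).$$
The power mean inequalities give $m_3\ge Y^3\ge m_1m_2$, so the last term is at least $vY$. With $R^2=\langle\omega^2u^2\rangle$, we obtain
$$D-U\ge-R-v\,(1+1/\gamma-Y).$$
The second term can be negative only if $Y<1+1/\gamma$, and then $v=g^{2r}Y^2\le CR^{2r}$. Since $R^2\le\mathcal E+U_0$ and $r<1$, it follows that $D\ge U-o(\mathcal E)$ as $\mathcal E\to\infty$. Hence there is $e_2>\max(1,e_1)$ such that $K+D\ge(1-\delta/2)\mathcal E$ for $\mathcal E\ge e_2$.

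*Intermediate energy.* For $e_1/2\le\mathcal E\le2e_2$, take $\varphi=\eta\nabla U$. The set $U\le2e_2$ is compact, so the conditions on $\varphi$ hold for small $\eta>0$. The function $K+D$ vanishes only at $\mathcal E=0$. By compactness, $K+D\ge c\,\mathcal E$ in this range, for some $c>0$.

Young's inequality bounds $\epsilon^2\sqrt{\mathcal E}$ by an arbitrarily small multiple of $\epsilon\mathcal E$, plus $C\epsilon^3$. For small $\epsilon_0$, Eq. (12) thus gives
$$L'\le\begin{cases}-2h(1-\delta)L&\text{(high)},\\ -chL&\text{(intermediate)},\\ -2h(1-\delta)L+C\epsilon^3&\text{(low)}.\end{cases}$$
Use the first inequality until $\mathcal E=e_2$, the second until $\mathcal E=e_1/2$, and the third afterwards. Skip any stage that lies above the initial energy.

Because $L/\mathcal E=1+O(\epsilon_0)$, the energy cannot leave a range through its upper end. The intermediate stage lasts a bounded number of e-folds, and so costs only a constant factor. Integrating with $h\,d\tau=(1+p)\,d\ln a$ gives (11). ∎

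We now include the back-reaction on the metric. Take $N\ge3$ and an isotropic winding,
$$\omega_i=1,\qquad \langle e_ae_b\rangle=\tfrac13\delta_{ab},\tag{13}$$
where $a,b$ are spatial indices. One such choice is
$$\mathbf e_j=\Big(\sqrt{2/3}\,\cos\tfrac{2\pi j}N,\ \sqrt{2/3}\,\sin\tfrac{2\pi j}N,\ \sqrt{1/3}\Big).$$
By symmetry, $u_i^*=1$.

If all $u_i$ equal a common $u$ and $\theta_i'=0$, the stress tensor is that of a perfect fluid. Together with dust and radiation, the ansatz then gives exact Friedmann solutions of the Einstein equations. They have $|q|\le2$, so Theorem 1 applies to them during dark energy domination too. We single out one of them as the tracker.

**Theorem 2 (the self-gravitating tracker).** *Assume (13), and start the Einstein–scalar–dust–radiation system with $u=1$ and $u'=0$. There are constants $\epsilon_0$ and $C$, depending only on $N_c$ and $N$, such that*
$$|u-1|+|u'|\le C\epsilon_1\epsilon\tag{14}$$
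*as long as $\epsilon\le\epsilon_1\le\epsilon_0$.*

*Proof.* Suppose $\sqrt{\mathcal E}\le\epsilon$ up to some time. The scalar pressure is
$$P_Q=N\kappa^2s^2\big[(u'+p\epsilon u)^2-u^2/3-u^{-2\gamma}/\gamma\big].$$
It is negative, and its derivative is $O(\epsilon)\rho_Q$. Hence $|q|\le1$, $q'=O(\epsilon)$ and $\mu'=O(\epsilon^3)$.

Let $L$ be the low-energy function of the previous proof, and set
$$\tilde L=L+\mu(u^2-1)+B\epsilon^4 .$$
For large $B$ and small $\epsilon_0$, the ratio $\tilde L/(\mathcal E+B\epsilon^4)$ is as close to one as we wish. The derivative of the second term cancels $-2\mu uu'$ in $L'$. The remaining errors are $O(\epsilon^3\sqrt{\mathcal E}+\epsilon^2\mathcal E+\epsilon^5)$. Taking $\delta$ small, we find
$$\tilde L'\le-(2+p)\,\epsilon\,\tilde L+C\epsilon^5 .$$
Since $\epsilon'=-q\epsilon^2$ and $q\le1$,
$$(\tilde L/\epsilon^2)'\le-p\,\epsilon\,(\tilde L/\epsilon^2)+C\epsilon^3 .$$
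Initially $\tilde L/\epsilon^2\le B\epsilon_1^2$, so $\tilde L\le C\epsilon_1^2\epsilon^2$ throughout. For small $\epsilon_0$ this strictly improves the assumption $\sqrt{\mathcal E}\le\epsilon$, which therefore never fails. ∎

On this solution, Eq. (10) gives
$$\frac{\sum|S_i|^2}{M_P^2}=\frac92\,(1+w)\,\Omega_Q\,\epsilon^2\,\big[1+O(\epsilon_1\epsilon)\big].\tag{15}$$
For $\gamma\le1$ and $\alpha=2\gamma$, this is smaller than the homogeneous bound (3) by a factor of order $\epsilon^2$.

The dust and radiation contribution to $\epsilon^2$ in the Friedmann equation decreases with time. By (15), the scalar contribution is $(1+1/\gamma)\sum|S_i|^2/3M_P^2$. Thus the condition $\epsilon\ll1$, once satisfied, continues to hold as long as $\sum|S_i|^2\ll\gamma M_P^2$.

### 2.4 Inhomogeneous perturbations

The models of Refs. [10,11] fail at this step, so we treat all wavelengths and all $2N$ real fields. We perturb the solution of Theorem 2 as
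$$\psi_i=u\,\exp\big[\sigma_i+i\pi_i+i\mathbf e_i\cdot\mathbf y\big].$$
Let $X=(\sigma,\pi)\propto e^{i\boldsymbol\xi\cdot\mathbf y}$, and put $\xi=|\boldsymbol\xi|$ and $c_i=\mathbf e_i\cdot\boldsymbol\xi/\xi$. A mode is inside the horizon when $\xi>\epsilon$. With the metric held fixed, Eqs. (6) and (14) give
$$X''+2hX'+\mathcal AX=O(\epsilon_1\epsilon)\,(|X'|+|\sigma|),\tag{16}$$
where
$$\mathcal A=\begin{pmatrix}\xi^2+\mathcal M&2i\xi c\\-2i\xi c&\xi^2\end{pmatrix},\qquad (\mathcal M\sigma)_i=\frac{2(1+\gamma)}\gamma\big(\sigma_i-r\langle\sigma\rangle\big),$$
and $c=\mathrm{diag}(c_i)$. The radial squared masses are $2(1+\gamma)\kappa^2$ for the common mode and $2(1+\gamma)\kappa^2/\gamma$ for the other $N-1$ modes.

The key inequality is
$$\mathcal M-4c^2\ \ge\ \frac{2r}3 .\tag{17}$$
To prove it, put $d_i=1+\gamma-2\gamma c_i^2\ge r$. Then
$$\frac\gamma2\,\big\langle\sigma^\dagger(\mathcal M-4c^2)\sigma\big\rangle=\langle d\,|\sigma|^2\rangle-(1-\gamma^2)\,|\langle\sigma\rangle|^2 .$$
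By Cauchy–Schwarz, $|\langle\sigma\rangle|^2\le\langle1/d\rangle\langle d|\sigma|^2\rangle$. Convexity in $c_i^2$ gives
$$\frac1{d_i}\le\frac{1-c_i^2}{1+\gamma}+\frac{c_i^2}{1-\gamma}.$$
Isotropy gives $\langle c^2\rangle=1/3$, and hence $(1-\gamma^2)\langle1/d\rangle\le1-\gamma/3$. The quadratic form above is therefore at least $(\gamma r/3)\langle|\sigma|^2\rangle$, which proves (17).

For $t=12/(12+r)$ we have
$$4|c_i|\,|\sigma_i|\,\xi|\pi_i|\le t\,\xi^2|\pi_i|^2+4c_i^2|\sigma_i|^2/t .$$
Combining this with (17) gives
$$\langle X^\dagger\mathcal AX\rangle\ \ge\ \Big\langle\Big(\xi^2+\frac r3\Big)|\sigma|^2+\frac r{12+r}\,\xi^2|\pi|^2\Big\rangle .\tag{18}$$
All squared frequencies are thus positive for $\xi\neq0$. The energy
$$E=\langle|X'|^2+X^\dagger\mathcal AX\rangle$$
controls $X'$, $\sigma$, $\xi\sigma$ and $\xi\pi$, uniformly in $\boldsymbol\xi$.

For $\xi\to0$ we can eliminate $\sigma$. The squared sound speeds are then the eigenvalues of
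$$(1-4c\,\mathcal M^{-1}c)_{ij}=\delta_{ij}-\frac2{1+\gamma}\Big(\gamma c_i^2\delta_{ij}+\frac rN\,c_ic_j\Big).$$
The matrix in parentheses lies between $0$ and $\gamma+r/3$, so
$$\frac r{3(2-r)}\le c_s^2\le1 .\tag{19}$$
The lower bound is attained for $N=3$ and propagation along one of the $\mathbf e_i$.

This also shows why the singlets are needed. The diagonal squark potential of Ref. [4] has the form (4), with $r$ replaced by the negative number $-2N_f/(N_c-N_f)$. For three orthogonal windings, the same calculation then gives $c_s^2<0$ along the axes.

We now allow the metric to fluctuate. We use the synchronous gauge comoving with the dust [21], with spatial metric proportional to $\delta_{ab}+f_{ab}$. Let $f$ be the trace of $f_{ab}$ and $f^{TT}$ its transverse traceless part. Radiation is treated as a perfect fluid with density contrast $\delta_r$ and velocity $\mathbf v_r$, and $\delta_m$ is the dust contrast. Define $Z_{ab}=\epsilon f'_{ab}/(\epsilon^2+\xi^2)$ and
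$$\mathcal N^2=E+|\delta_m|^2+|\delta_r|^2+\tfrac{16}3|\mathbf v_r|^2+|f_{ab}|^2+|Z_{ab}|^2+\frac{|f'|^2+|(f^{TT})'|^2+\xi^2|f^{TT}|^2}{\epsilon^2}.$$

**Theorem 3 (stability).** *Linear perturbations of the tracker of Theorem 2 have the following properties.*

*(a) Hold the metric fixed. For each $\delta>0$ there is $\eta>0$ such that, if $\epsilon_1\le\eta\min(1,\xi)$,*
$$E(a)\le C\,E(a_{in})\,(a_{in}/a)^{2(1+p)(1-\delta)} .$$

*(b) In the full linearized Einstein–scalar–dust–radiation system, for every $\boldsymbol\xi$,*
$$\mathcal N(a)\le C\,\mathcal N(a_{in})\,(a/a_{in})^{C},$$
*where $C$ depends only on $N_c$ and $N$.*

A gradient or tachyonic instability would grow at a rate set by $\xi\kappa$ or $\kappa$. Part (b) excludes both, because $C$ depends on neither $\xi$ nor $k$. Growth on the Hubble time scale cannot be excluded, since dust clusters.

*Proof.* (a) By (18), $|X|\le C\sqrt E/\min(1,\xi)$. Hence
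$$L=E+2h\,\mathrm{Re}\langle X^\dagger X'\rangle=E\,[1+O(\eta)].$$
Equation (16) gives $L'=-2hE+O(\eta\epsilon)E$. Integration proves the claim.

(b) The perturbed scalar stress tensor is linear in $X'$, $\sigma$, $\xi\sigma$, $\xi\pi$ and $f_{ab}$, with coefficients $O(\rho_Q)$. It does not contain $\pi$ undifferentiated. By (18), every component of the total $\delta T^\mu{}_\nu$ is $O(\rho_{tot})\,\mathcal N$. The Einstein equations therefore read
$$f''+\epsilon f'=O(\epsilon^2)\,\mathcal N,\tag{20}$$
$$\xi_bf'_{ab}-\xi_af'=O(\epsilon^2)\,\mathcal N,\tag{21}$$
$$f''_{ab}+2\epsilon f'_{ab}+\epsilon f'\delta_{ab}+2\,\delta R_{ab}=O(\epsilon^2)\,\mathcal N .\tag{22}$$
Here $\delta R_{ab}=O(\xi^2)|f_{cd}|$ is the spatial Ricci tensor, and $2\,\delta R^{TT}=\xi^2f^{TT}$.

We first show that
$$|f'_{ab}|\le C\epsilon\,\mathcal N .\tag{23}$$
For $\xi\le\epsilon$, this follows from the definition of $Z_{ab}$. For $\xi\ge\epsilon$, Eq. (21) bounds the transverse trace and the mixed longitudinal–transverse components of $f'_{ab}$ by $C\epsilon^2\mathcal N/\xi\le C\epsilon\mathcal N$. The remaining components are determined by these together with $f'$ and $(f^{TT})'$, which appear in $\mathcal N$.

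Next, every term of $\mathcal N^2$ other than $E$ changes at a rate $O(\epsilon)\mathcal N^2$:

- For $|f_{ab}|^2$, use (23).
- For $|Z_{ab}|^2$, Eqs. (22) and (23) give $f''_{ab}=O(\epsilon^2+\xi^2)\mathcal N$, so $Z'_{ab}=O(\epsilon)\mathcal N$.
- For the last term of $\mathcal N^2$, use (20) and the transverse traceless part of (22).
- The fluids obey $\delta_m'=-f'/2$, $\ \delta_r'=-\frac43i\boldsymbol\xi\cdot\mathbf v_r-\frac23f'$ and $\mathbf v_r'=-\frac14i\boldsymbol\xi\,\delta_r$. The terms containing $\boldsymbol\xi$ cancel in the derivative of $|\delta_r|^2+\frac{16}3|\mathbf v_r|^2$.

Finally, linearizing the covariant wave operator turns (16) into
$$X''+\mathcal AX=J[f_{ab}]+O(\epsilon)\,\mathcal N,$$
where the source for each flavor is
$$J[f_{ab}]=\Big(f_{ab}e_ae_b,\ -i\xi_a\big(f_{ab}e_b-\tfrac12fe_a\big)\Big).$$
The pairing $\mathcal B=\mathrm{Re}\langle X^\dagger J[f_{ab}]\rangle$ involves only $\sigma$ and $\xi\pi$, so $|\mathcal B|\le C\sqrt E\,|f_{ab}|$. Using (23),
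$$(E-2\mathcal B)'=-2\,\mathrm{Re}\langle X^\dagger J[f'_{ab}]\rangle+O(\epsilon)\mathcal N^2=O(\epsilon)\mathcal N^2 .$$
For a large enough constant $C_1$, the quantity $\mathcal N^2-2\mathcal B+C_1|f_{ab}|^2$ is comparable to $\mathcal N^2$. Its derivative is $O(\epsilon)\mathcal N^2$. Gronwall's inequality, with $\epsilon\,d\tau=d\ln a$, proves (b). ∎

### 2.5 Interaction with the visible sector

The couplings considered in Refs. [3,4] multiply standard model operators by functions of $|S_i|^2/M_P^2$. For Planckian fields these functions must be tuned to a common minimum. Here their leading terms $\beta|S_i|^2/M_P^2$ suffice, and $\beta$ may be of order one.

By (15), the visible coupling constants shift by a relative amount of order $\beta\epsilon^2$. They drift at a rate of order $\beta\epsilon^2H$.

Matter couples to $\sigma$ with a strength of order $\beta^2\epsilon^2$ relative to gravity. Eliminating $\pi$ from (16) gives the static propagator $(\xi^2+\mathcal M-4c^2)^{-1}$. By (17), it is bounded by $(\xi^2+2r/3)^{-1}$. It has no massless pole, so these couplings produce no inverse-square force at distances beyond $1/\kappa$. The least coupling postulate is no longer needed.

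A soft mass $m$ replaces $\kappa^2$ by $\kappa^2+m^2$ in the balance that fixes $s$. The requirement $m\lesssim H_0$ of homogeneous quintessence therefore becomes $m\ll\kappa_0$.

This relief has a limit. On the tracker,
$$\Lambda_L^3=\frac{\kappa s^2}{\sqrt\gamma}=\frac{\sqrt\gamma\,\rho_Q}{(1+\gamma)N\kappa},\tag{24}$$
so $\kappa_0\ll\Lambda_L$ forces $\kappa_0\ll10^{-3}$ eV. Generic gravity-mediated soft masses are still too large, and the sector must be shielded from supersymmetry breaking.

### 2.6 Numerical values

We evaluate Eqs. (5), (10), (15) and (24) for $N_c=31$ and $N_f=30$, which give
$$w=-\frac{47}{48}\simeq-0.979,\qquad c_s^2\ge\frac5{16}.$$
For the same $N_c$ and $N_f$, Eq. (1) gives $w_Q=-1/62$ in the matter era.

We take $\rho_Q=2.5\times10^{-11}\ \mathrm{eV}^4$ and $H_0=1.4\times10^{-33}$ eV today, and choose $\kappa_0=10^{-18}$ eV and $\lambda=10^{-2}$. These values fix $M\simeq1.6\times10^{-3}$ eV.

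| | today | $1+z=10^9$ |
|---|---|---|
| $\epsilon=H/\kappa$ | $1.4\times10^{-15}$ | $1\times10^{-8}$ |
| largest radial mass, $8\kappa$ | $8\times10^{-18}$ eV | $8\times10^{-9}$ eV |
| $\Lambda_L$ | $53$ eV | $0.08$ eV |
| quark mass, $\lambda s$ | $1.6\times10^{9}$ eV | $3$ eV |
| field value, $s$ | $1.6\times10^{11}$ eV | $3\times10^{2}$ eV |

The hierarchy $H\ll\kappa\ll\Lambda_L\ll\lambda s\ll M_P$ holds from nucleosynthesis to the present. The anomalous dimension, about $4\times10^{-5}$, is far below $\gamma=1/31$. Today $\sum|S_i|^2/M_P^2\simeq1.3\times10^{-31}$, whereas the tracker of Refs. [3,4] has Planckian fields.

The density depends on the winding only through $\rho_*\propto k^{3(1+w)}=k^{1/16}$. Changing $k$ by ten orders of magnitude changes $\rho_*$ by a factor of about four. As in other tracker models, $M$ must be chosen to match the observed density.

Several questions remain open. We have not explained how the winding is produced, and its isotropy is an assumption. With equal wave numbers, a violation of (13) gives the anisotropic stress $3(1+w)\rho_Q(\langle e_ae_b\rangle-\delta_{ab}/3)$, which the microwave background constrains.

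Theorem 1 is nonlinear but restricted to the ansatz (7), and for anisotropic data it treats the metric as given. Theorem 3 covers general perturbations, but only at linear order. We have not calculated the rate of unwinding by string nucleation. Finally, we have made no fit to data, and a confirmed evolution of $w$ would rule out this tracker.

## References

1. DESI Collaboration, arXiv:2503.14738.
2. P. Binétruy, hep-ph/9810553.
3. A. Masiero, M. Pietroni and F. Rosati, hep-ph/9905346.
4. A. Masiero and F. Rosati, hep-ph/9905476.
5. S. M. Carroll, Phys. Rev. Lett. 81 (1998) 3067.
6. C. Kolda and D. H. Lyth, hep-ph/9811375.
7. P. Brax and J. Martin, astro-ph/9905040; astro-ph/9912046.
8. E. J. Copeland, N. J. Nunes and F. Rosati, hep-ph/0005222.
9. A. de la Macorra, hep-ph/0111292; A. de la Macorra and J. A. Lozano Torres, arXiv:2601.08943; J. A. Lozano Torres and A. de la Macorra, arXiv:2610.20716.
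10. R. Fardon, A. E. Nelson and N. Weiner, astro-ph/0309800.
11. L. A. Boyle, R. R. Caldwell and M. Kamionkowski, astro-ph/0105318.
12. N. Afshordi, M. Zaldarriaga and K. Kohri, astro-ph/0506663.
13. S. Kasuya, astro-ph/0105408.
14. M. Bucher and D. N. Spergel, astro-ph/9812022.
15. S. Endlich, A. Nicolis and J. Wang, arXiv:1210.0569; J. Beltrán Jiménez, M. Pérez Garrote, F. A. Teppa Pannia and S. Tsujikawa, arXiv:2606.27290.
16. W. Fischler, S. Paban and M. Žanić, astro-ph/0407349.
17. A. Esposito, R. Krichevsky and A. Nicolis, arXiv:2004.11386.
18. J. P. Beltrán Almeida, A. Guarnizo, T. S. Pereira and C. A. Valenzuela-Toledo, arXiv:2402.14108.
19. I. Affleck, M. Dine and N. Seiberg, Nucl. Phys. B241 (1984) 493; K. Intriligator and N. Seiberg, hep-th/9509066.
20. Y. Shirman, hep-th/9608147; K.-I. Izawa, F. Takahashi, T. T. Yanagida and K. Yonekura, arXiv:0902.3854.
21. C.-P. Ma and E. Bertschinger, astro-ph/9506072.
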